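\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\I}{{\cal I}}
\newcommand{\N}{{\cal N}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Tan relations for the nonlinear density response of a strongly correlated Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bragg spectroscopy at large momentum $q$ measures Tan's contact, but the exact relations behind it hold only in linear response. We extend them to all orders in the probe intensity. Away from resonance, a strong short-wavelength probe acts on the gas as a complex shift of the inverse scattering length, which we give in closed form. The nonlinear static susceptibilities are then fixed by derivatives of the contact and do not approach their free-particle values. In the cold unitary gas the cubic susceptibility tends to about $-13$ times the free value. We also obtain the Bragg signal of a short, intense pulse as the equilibrium contact times an explicit function. On the molecular resonance this signal oscillates at a frequency proportional to the intensity and saturates. The relations apply at any temperature throughout the BEC-BCS crossover.
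\end{abstract}

\maketitle

\section{Introduction}

A two-component Fermi gas near a broad Feshbach resonance has no small interaction parameter, and exact results for its dynamics are scarce. Its density response is measured by Bragg spectroscopy \cite{Veeravalli,Kuhnle,Carcy}. Hu has reviewed three theoretical approaches to this response: the random-phase approximation, the virial expansion and the Tan relations \cite{Hu}. Only the last is exact at every temperature and coupling. It expresses the static and dynamic structure factors at large momentum through the contact $\I$ \cite{Tan,HLD,SonThompson,HuLiu}.

The operator product expansion (OPE) has made these relations systematic \cite{BraatenPlatter,SonThompson}. It gives sum rules and the dependence on the scattering length $a$ \cite{Goldberger,Hofmann}, the shift and width of the atomic peak, and the connection with the impulse approximation \cite{Nishida,HZ}. All these results are of first order in the probe intensity. Nonlinear density response has been studied numerically in the electron gas \cite{Dornheim}, and intense Bragg pulses have been analyzed for a Fermi gas whose interactions are first switched off \cite{Malas}. We know of no Tan relation for the density response beyond the linear regime.

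In this paper we derive such relations. We first show that the leading large-momentum terms at all orders in the intensity sum to a change of a single coupling, $1/a$. From this we obtain every nonlinear static susceptibility at the probe wave-vector, together with the first correction in $1/q$. We then find the nonperturbative Bragg signal of a short pulse, both away from the peaks of the spectrum and on the molecular peak. The known linear relations are the weak-probe limit.

Several ingredients come from earlier work. A static lattice is known to shift a scattering resonance \cite{Fedichev,Orso,Wouters,Cui}, and its effect on the unitary gas has been studied in mean-field theory \cite{Watanabe}. Our two-atom equation is the moving-lattice version of the one solved numerically in Ref.~\cite{Orso}. A modulated magnetic field is known to produce a complex scattering length \cite{Smith}, and the associated loss equation is derived in Ref.~\cite{BHL}. Two-body solutions have been used for the early-time dynamics of the contact \cite{Corson,Qi,Journeaux}. What is added here is the summation of the large-momentum density response to all orders, and the closed relations that follow from it.

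Section II defines the probe and recalls the linear relations. Section III carries out the summation. Sections IV and V treat the static response and the Bragg signal. Section VI summarizes the results and their limits.

\section{Density response and Bragg spectroscopy}

We set $\hbar=m=k_B=1$ and consider a uniform gas with the Lagrangian density
\begin{align}
{\cal L}={}&\sum_\sigma\psi_\sigma^\dagger\Big(i\partial_t+\frac{\nabla^2}{2}-V_\sigma\Big)\psi_\sigma\nonumber\\
&+(\phi^\dagger\psi_\dn\psi_\up+{\rm H.c.})+\frac{\phi^\dagger\phi}{U_0}.
\label{L}
\end{align}
Here $\phi$ is the auxiliary pair field, and $1/U_0=1/(4\pi a)-\int d^3k/[(2\pi)^3k^2]$. The Bragg beams produce the moving lattice
\begin{equation}
V_\sigma=2v_\sigma\cos(qz-\omega t).
\end{equation}
For the usual density probe $v_\up=v_\dn=v$, and we call $v^2$ the intensity. The atomic resonance lies at $\omega_R=q^2/2$ and the molecular resonance at $\omega_R/2$. We write $k_s$ for the largest of the slow scales $k_F$, $\sqrt T$ and $1/|a|$.

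When two unlike atoms approach each other, the wave function behaves as $A(1/r-1/a)$. The contact is $16\pi^2\int|A|^2$, summed over pairs. It equals $\int\langle\phi^\dagger\phi\rangle$, and it fixes the derivative of the free energy \cite{Tan,BraatenPlatter},
\begin{equation}
\frac{\partial F}{\partial a^{-1}}=-\frac{\I}{4\pi}.
\label{adiabatic}
\end{equation}
If $1/a$ is complex, the probability flux into $r=0$ is $8\pi|A|^2\,{\rm Im}\,a^{-1}$. Pairs are then removed at the rate
\begin{equation}
R=\frac{\I}{2\pi}\,{\rm Im}\,a^{-1}.
\label{loss}
\end{equation}

The Bragg signal $\N$ is the transferred momentum divided by $q$. For a weak probe with $\omega\gg T$ it grows at the rate $2\pi\sum v_\sigma v_{\sigma'}S_{\sigma\sigma'}(q,\omega)$, where $S_{\sigma\sigma'}$ is the dynamic structure factor. At large $q$ and fixed $x=\omega_R/\omega<2$, $x\ne1$, the linear Tan relations are \cite{SonThompson,HuLiu,Hu}
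\begin{equation}
S_{\up\up}=\I\,\frac{f_S-f_{AL}}{4\pi^2\omega^{3/2}},\qquad
S_{\up\dn}=\I\,\frac{f_{MT}-f_{AL}}{4\pi^2\omega^{3/2}},
\label{linear}
\end{equation}
with
\begin{gather}
f_S=\frac{\sqrt{1-x/2}}{(1-x)^2},\qquad f_{MT}=\frac{L}{\sqrt{2x}},\nonumber\\
f_{AL}=\frac{L^2-\pi^2\Theta(x-1)}{2x\sqrt{1-x/2}},
\label{fs}
\end{gather}
and $L=\ln[(1+\sqrt{2x-x^2})/|1-x|]$.

\section{Large-momentum expansion to all orders in the intensity}

Let $q\to\infty$ with $\omega/q^2$ and $v_\sigma^2/q^3$ fixed. The lattice depth then becomes arbitrarily large compared with the Fermi energy. Our central result is that the slow atoms evolve with
\begin{gather}
H_{\rm eff}=H(a_{\rm eff})+\sum_\sigma(e_\sigma N_\sigma+u_\sigma P_{\sigma z}),\nonumber\\
\frac1{a_{\rm eff}}=\frac1a+\delta,\qquad
\delta=\sum_{\sigma\sigma'}v_\sigma v_{\sigma'}w_{\sigma\sigma'},
\label{main}
\end{gather}
up to corrections of order $1/q$. Here $H(a)$ is the Hamiltonian without the probe, $e_\sigma$ is the light shift of one atom and $u_\sigma$ is its drift velocity. For $v_\up^2=v_\dn^2$ the two one-body terms commute with $H$ and do not affect the internal dynamics. The coefficients are
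\begin{align}
w_{\up\up}=w_{\dn\dn}&=\sum_\pm\left[\frac{4\theta_\pm^2}{q^2\beta_\pm}-\frac{\beta_\pm}{(\omega_R\mp\omega)^2}\right],\nonumber\\
w_{\up\dn}=w_{\dn\up}&=\sum_\pm\left[\frac{4\theta_\pm^2}{q^2\beta_\pm}\pm\frac{2\theta_\pm}{q\omega}\right],
\label{w}
\end{align}
where
\begin{equation}
\beta_\pm=\sqrt{\frac{q^2}{4}\mp\omega-i0},\qquad
\theta_\pm=\arctan\frac{q}{2\beta_\pm}.
\end{equation}
The arctangent is continued from ${\rm Re}\,\beta_\pm>0$. The shift $\delta$ need not be small compared with $k_F$.

\subsection{Power counting}

Expand an amplitude between slow states in diagrams made of atom lines, probe vertices and the vacuum pair propagator $4\pi/(a^{-1}-\sqrt{P^2/4-E-i0})$. In each diagram, separate the hard lines, whose momenta are of order $q$, from the slow lines. Then Taylor expand each connected hard subdiagram in the slow momenta, the slow energies and $1/a$ \cite{Beneke}. This is the step on which the linear OPE rests. It replaces the subdiagram by a sum of local vertices.

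The expansion is singular if $n$ quanta bring $j$ atoms at rest exactly to threshold, that is, if $\omega/q^2=n/(2j)$. We exclude the finitely many such values that occur in a given diagram. Taking $\omega=0$, or $\omega/q^2$ irrational, excludes all of them.

All legs of a hard subdiagram are slow, so it absorbs and emits the same number $l$ of quanta. Subdiagrams with $l=0$ contain no hard scale and belong to the undriven theory. The momentum dimensions are $3/2$ for $\psi$; $2$ for $\phi$, $v$ and $\partial_t$; $1$ for $\nabla$ and $1/a$; and $5$ for $\cal L$. A vertex of dimension $\Delta$ therefore has a coefficient of order
\begin{equation}
v^{2l}q^{5-\Delta-4l}=\left(\frac{v^2}{q^3}\right)^{l}q^{5-\Delta-l}.
\label{count}
\end{equation}
Only vertices with $\Delta+l\le5$ survive. They conserve both atom numbers, and the complete list is
\begin{center}
\begin{tabular}{cccl}
vertex & $\Delta$ & $l$ & effect\\ \hline
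$\psi_\sigma^\dagger\psi_\sigma$ & 3 & $1,2$ & light shift\\
$\psi_\sigma^\dagger\partial_z\psi_\sigma$ & 4 & 1 & drift\\
$\phi^\dagger\phi$ & 4 & 1 & shift of $1/a$
\end{tabular}
\end{center}

Only the light shift grows with $q$, and it is removed exactly by measuring each atom's energy from $e_\sigma$. After that, any diagram containing a vertex outside the list vanishes at least as $1/q$. For example, the first three-atom vertex has $\Delta=7$, and summing the three-body diagrams raises this to $8.55$ \cite{NishidaSon}. The listed vertices may occur any number of times. Their insertions form exactly the perturbation series of $H_{\rm eff}$ about $H(a)$. The argument does not refer to the many-body state. It also allows $v$ to vary on the slow time scale, because each time derivative of $v$ costs $q^{-2}$.

For $\omega>\omega_R/2$ a pair can absorb one quantum and leave as two fast atoms, so that ${\rm Im}\,\delta>0$. The scattering amplitude of a fast atom is $O(1/q)$. Its collision rate, and the mean field it exerts on the slow atoms, are therefore $O(k_F^3/q)$, and it decouples. Tracing over the fast atoms gives the usual loss equation for a complex scattering length \cite{BHL}. Only a fraction $O(v/q^2)\to0$ of them is resonant for further diffraction. Each lost pair thus carries one quantum, and Eq.~(\ref{loss}) gives
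\begin{equation}
\frac{d\N}{dt}=\frac{{\rm Im}\,\delta}{2\pi}\,\I(t),
\label{rate}
\end{equation}
where $\I(t)$ is the contact of the gas evolving with $a_{\rm eff}$.

\subsection{Two-atom matching}

Since $\delta$ does not depend on the state, we can compute it for two atoms with zero quasi-momentum and quasi-energy $E$. Put $p=q/2$. After a net absorption of $n$ quanta the free propagator is $-1/D_{n,d}$, where
\begin{align}
D_{n,d}&=({\bf k}+dp\hat{\bf z})^2+\beta_n^2,\nonumber\\
\beta_n^2&=n^2p^2-n\omega-E-i0.
\end{align}
A vertex $v_\up$ changes $(n,d)$ by $\pm(1,1)$, and a vertex $v_\dn$ changes it by $\pm(1,-1)$.

The exact pair propagator is the matrix $4\pi(a^{-1}-\Lambda)^{-1}$. The element $\Lambda_{nm}$ is a sum over all paths from $(m,0)$ to $(n,d)$ with any $d$. Each path contributes the product of its vertices and propagators, integrated with $\langle\cdots\rangle=4\pi\int d^3k/(2\pi)^3$. The path with no vertex gives $\beta_n\delta_{nm}$ after renormalization.

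We need one integral, the Fourier transform of a product of two Yukawa functions:
\begin{align}
J_p(\alpha,\beta)&=\left\langle\frac1{(k^2+\alpha^2)[({\bf k}+p\hat{\bf z})^2+\beta^2]}\right\rangle\nonumber\\
&=\frac1p\arctan\frac p{\alpha+\beta}.
\end{align}
To second order in the probe,
\begin{align}
\Lambda_{n\pm1,n}={}&(v_\up+v_\dn)J_p(\beta_n,\beta_{n\pm1}),\nonumber\\
\Lambda_{nn}={}&\beta_n-\sum_\pm\big[(v_\up^2+v_\dn^2)K_S(\beta_n,\beta_{n\pm1})\nonumber\\
&\qquad+2v_\up v_\dn K_M(\beta_n,\beta_{n\pm1})\big],
\label{Lambda}
\end{align}
with
\begin{align}
K_S(\alpha,\beta)&=-\frac{\partial J_p}{\partial\alpha^2}=\frac1{2\alpha[(\alpha+\beta)^2+p^2]},\nonumber\\
K_M(\alpha,\beta)&=\frac{J_p(\alpha,\beta)-J_{2p}(\alpha,\alpha)}{p^2+\alpha^2-\beta^2}.
\label{K}
\end{align}
The three denominators in $K_M$ are $({\bf k}\pm p\hat{\bf z})^2+\alpha^2$ and $k^2+\beta^2$. The sum of the first two, minus twice the third, is the constant $2(p^2+\alpha^2-\beta^2)$. Partial fractions then give the stated form.

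Eliminating $n=\pm1$ and using $q|a|\gg1$, we find that the inverse propagator of a slow pair is proportional to
\begin{equation}
\frac1a-\Lambda_{00}+\sum_\pm\frac{\Lambda_{\pm1,0}^2}{\beta_\pm}.
\label{schur}
\end{equation}
We expand it for small $\alpha=\beta_0$. Since $\beta_\pm^2+p^2=\omega_R\mp\omega$ and $p^2-\beta_\pm^2=\pm\omega$,
\begin{align}
K_S&\to\frac1{2\alpha(\omega_R\mp\omega)}-\frac{\beta_\pm}{(\omega_R\mp\omega)^2},\nonumber\\
K_M&\to\pm\frac{\theta_\pm-\pi/4}{p\omega},\qquad J_p\to\frac{\theta_\pm}{p}.
\end{align}

In the effective theory the same quantity is $1/a+\delta-(\alpha^2+e_\up+e_\dn)^{1/2}$. The $1/\alpha$ terms agree, because to second order $e_\sigma=-v_\sigma^2\sum_\pm(\omega_R\mp\omega)^{-1}$. The terms containing $\pi/4$ cancel between the two signs. The remaining constants give Eq.~(\ref{w}), which completes the derivation of Eq.~(\ref{main}).

\subsection{Comparison with the linear Tan relations}

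For $\omega>\omega_R/2$ we have $\beta_+=-i\sqrt{\omega(1-x/2)}$ and $2\theta_+=iL+\pi\Theta(x-1)$. Equation (\ref{w}) gives
\begin{equation}
{\rm Im}\,w_{\up\up}=\frac{f_S-f_{AL}}{\omega^{3/2}},\quad
{\rm Im}\,w_{\up\dn}=\frac{f_{MT}-f_{AL}}{\omega^{3/2}}.
\end{equation}
Replacing $\I(t)$ in Eq.~(\ref{rate}) by its equilibrium value therefore reproduces Eq.~(\ref{linear}) in both spin channels.

The static structure factor provides a second check. The linear spin-antiparallel susceptibility is $\I w_{\up\dn}/4\pi$. Its integral along the imaginary frequency axis, divided by $2\pi$, is $\int S_{\up\dn}d\omega$. On closing the contour, the $\theta_\pm^2$ terms give zero and the other two terms give $\pi^2/q$ in total. Hence $(2/N)\int S_{\up\dn}d\omega=\I/(4Nq)$, which is the known relation \cite{HLD}.

For $\omega<\omega_R/2$ the shift $\delta$ is real, and the probe tunes the interaction without loss at this order. At $\omega=0$,
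\begin{equation}
w_{\up\up}=\frac{\pi^2-4}{q^3},\qquad w_{\up\dn}=\frac{\pi^2+4}{q^3}.
\end{equation}
A static density probe thus gives $\delta=4\pi^2v^2/q^3$, toward the BEC side. A static spin probe, $v_\up=-v_\dn=v$, gives $\delta=-16v^2/q^3$, toward the BCS side.

\section{Nonlinear static response}

\subsection{Tan relations for the susceptibilities}

For a static density probe, write the free energy at fixed $T$, volume $\cal V$ and $N$ as $F+\sum_{j\ge1}F_jv^{2j}$. The induced modulation $\langle\sum_i2\cos qz_i\rangle$ is its derivative with respect to $v$. Thus $2jF_j$ is the susceptibility of order $2j-1$.

Equations (\ref{main}) and (\ref{adiabatic}) give, away from phase transitions,
\begin{equation}
F_j=Ne_j-\frac1{4\pi\,j!}\left(\frac{4\pi^2}{q^3}\right)^{j}
\frac{\partial^{\,j-1}\I}{\partial(a^{-1})^{j-1}}+O(q^{-3j-1}).
\label{Fj}
\end{equation}
The error term follows from Eq.~(\ref{count}). The numbers $e_j\propto q^{2-4j}$ are the coefficients of the lowest Mathieu eigenvalue,
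\begin{equation}
e(v)=-\frac{4v^2}{q^2}+\frac{28v^4}{q^6}-\cdots.
\end{equation}

For $j=1$ the contact gives a $1/q$ correction to the free-particle response, as is known \cite{HZ}. For $j=2$ the two terms in Eq.~(\ref{Fj}) are of the same order:
\begin{equation}
\lim_{q\to\infty}q^6F_2=28N-2\pi^3\frac{\partial\I}{\partial a^{-1}}.
\label{cubic}
\end{equation}
For $j\ge3$ the interaction term is larger by a factor of order $q^{j-2}$. The free-particle picture of the large-momentum response therefore fails for the nonlinear susceptibilities, however large $q$ is.

\subsection{The first correction in $1/q$}

The next order can also be found in closed form. With $\eta=16v^2/q^4$, which is $O(1/q)$ in our limit, the free energy in the lattice is
\begin{gather}
Ne(v)+F\big(T,(1+\eta){\cal V},N,a_{\rm eff}\big)+O(q^{-2}),\nonumber\\
\frac1{a_{\rm eff}}=\frac{1-c_1\eta}{a}+\frac{4\pi^2v^2}{q^3}(1-c_2\eta).
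\label{NLO}
\end{gather}
In terms of $b=\arctan(1/3)$, the constants are
\begin{align}
c_1&=1+2\pi-\frac{\pi^2}2\simeq2.348,\nonumber\\
c_2&=\frac{219}{160}+\frac{13\pi}8+\frac b2-2b^2\simeq6.428.
\label{c}
\end{align}

To derive this we keep the vertices with $\Delta+l=6$. Parity forbids an odd number of gradients. The only new operators are therefore $\psi^\dagger(i\partial_t+\nabla^2/2)\psi$, $\psi^\dagger\partial_z^2\psi$ and $\phi^\dagger\psi_\dn\psi_\up+{\rm H.c.}$ The first and last are removed by rescaling $\psi$ and $\phi$. The second gives an effective mass $m^*$ along $z$, which is removed by $z\to\sqrt{m^*}z$. What remains is the undriven gas in the volume $\sqrt{m^*}\,{\cal V}$. Its $1/a_{\rm eff}$ is the value of $\kappa=\sqrt{2e-E}$ at the pole of the pair propagator.

We now use units with $p=1$, so that $\eta=v^2$. We count $\eta$, $\kappa$ and $1/a$ as first order and locate the pole to second order. All expansions in $v$ are taken at fixed $\kappa$.

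A uniform pair source is $\delta^3({\bf r}_1-{\bf r}_2)$, and the two one-body Hamiltonians act on it in the same way. Integrating over transverse momenta therefore gives
\begin{equation}
\Lambda_{n0}=-\int_{-E}^\infty d(s^2)\,G_n(s),
\end{equation}
with the vacuum subtraction for $n=0$. Here $G_n$ are the Fourier coefficients of $G(z)=\langle z|(-\partial_z^2+2V+s^2)^{-1}|z\rangle$. This function is a product of two solutions of the Mathieu equation, so it obeys $G'''=4(2V+s^2)G'+4V'G$. In Fourier components,
\begin{equation}
-n(n^2+s^2)G_n=v[(2n-1)G_{n-1}+(2n+1)G_{n+1}].
\label{rec}
\end{equation}

The mean value is $G_0=d\gamma/d(s^2)$, where $\gamma$ is the exponential decay rate of those solutions \cite{JohnsonMoser}. The rate vanishes at the band edge, and second-order perturbation theory gives $s^2=\gamma^2+2\eta/(1+\gamma^2)$. Hence $\sqrt{m^*}=1+\eta$ and $\Lambda_{00}=(1+\eta)\kappa$. Solving Eq.~(\ref{rec}) for $G_1$ and $G_2$, and integrating over $\gamma$, gives
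\begin{align}
\Lambda_{10}={}&v\int_{\Lambda_{00}}^\infty\!d\gamma\,\Big[\frac1{1+\gamma^2}-\frac{2\eta}{(1+\gamma^2)^3}\nonumber\\
&\qquad\qquad+\frac{9\eta}{2(1+\gamma^2)^2(4+\gamma^2)}\Big]\nonumber\\
={}&\frac{\pi v}2\Big(1-\frac\eta4\Big)-v\kappa,\\
\Lambda_{20}={}&-\frac{3\eta}2\int_0^\infty\!\frac{d\gamma}{(1+\gamma^2)(4+\gamma^2)}=-\frac{\pi\eta}8.
\end{align}

The other elements follow from Eqs.~(\ref{Lambda}) and (\ref{K}). We have $\beta_1=1+\eta$, $\Lambda_{22}=2$, $\Lambda_{21}=2vb$, and
\begin{gather}
K_S(1,0)=\frac14,\qquad K_M(1,0)=\frac\pi{16},\nonumber\\
K_S(1,2)=\frac1{20},\qquad K_M(1,2)=\frac\pi{16}-\frac b2.
\end{gather}
The paths from $n=1$ to $n=-1$ give $\Lambda_{-1,1}=-2\eta[K_S(1,0)+K_M(1,0)]$. The element for the even combination of $n=\pm1$ is therefore
\begin{equation}
\Lambda_e=\Lambda_{11}+\Lambda_{-1,1}=1-\Big(\frac1{10}+\frac{3\pi}8-b\Big)\eta.
\end{equation}

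Eliminating the even combinations of $n=\pm1$ and $n=\pm2$ gives the pole condition
\begin{align}
\frac1a={}&\Lambda_{00}-\frac{2\Lambda_{10}^2}{\Lambda_e-1/a}-(\Lambda_{20}-\Lambda_{21}\Lambda_{10})^2\nonumber\\
={}&(1+\eta)\kappa-\frac{\frac12\pi^2\eta(1-\eta/2)-2\pi\eta\kappa}{\Lambda_e-1/a}\nonumber\\
&-\pi^2\eta^2\Big(\frac18+b\Big)^2,
\label{pole}
\end{align}
up to third-order terms. Solving for $\kappa$ to second order and restoring $p$ yields Eqs.~(\ref{NLO}) and (\ref{c}).

\subsection{Comparison with published results, and the unitary gas}

Orso \textit{et al.} solved the two-atom problem numerically \cite{Orso}. For a lattice of period $d=2\pi/q$ and depth $4v=2.5\,q^2/8$, they found that binding sets in at $d/a=-1.17$. This depth corresponds to $\eta=0.0977$. The leading shift in Eq.~(\ref{main}) gives $d/a=-1.51$. Equation (\ref{pole}) at $\kappa=0$, solved as a quadratic equation for $1/a$, gives $-1.18$. At this depth $c_2\eta$ is not small, so Eq.~(\ref{pole}) must be used without the further expansion that leads to Eq.~(\ref{NLO}).

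For the unitary gas, write $\partial\I/\partial a^{-1}=4\pi\nu N$. At $T=0$ we have $\I\propto{\cal V}^{-1/3}$, and Eq.~(\ref{NLO}) gives
\begin{equation}
F_2=\frac N{q^6}\left[28-8\pi^4\nu+16\pi\Big(c_2+\frac13\Big)\frac{\I}{Nq}+O(q^{-2})\right].
\end{equation}
The published Monte Carlo values are $\nu=0.49(2)$ and $\I=3.40Nk_F$ \cite{Gandolfi}. The bracket is then $-354(16)+1150\,k_F/q$, against $28$ for free atoms. The limiting cubic susceptibility has the opposite sign to the free one and is about 13 times larger. The size of the correction shows that this limit requires $q\gg3k_F$.

At high temperature, let $n$ be the density and $\lambda=\sqrt{2\pi/T}$. The second-order virial expansion \cite{HoMueller} gives the interaction free energy $-2^{-3/2}NTn\lambda^3W(1/a\sqrt T)$, where
\begin{equation}
W(y)=e^{y^2}(1+\erf y).
\end{equation}
Since $W''(0)=2$, we find $\nu=n\lambda^3/\sqrt2$. The limit in Eq.~(\ref{cubic}) therefore changes sign at $n\lambda^3\simeq7/(\sqrt2\pi^4)=0.051$, that is, at $T\simeq10T_F$. The fugacity there is about $0.025$, well within the virial regime.

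\section{Nonlinear Bragg signal}

Consider a pulse of constant amplitude $v$ and duration $\tau$, applied to a gas with equilibrium contact $\I$. The edges of the pulse are smooth on the time scale $q^{-2}$ and abrupt on all longer scales.

\subsection{Away from the resonances}

For $q^{-2}\ll\tau\ll k_s^{-2}$ the signal is
\begin{equation}
\N=\I\,\frac{{\rm Im}\,\delta}{2\pi}\int_0^\tau dt\,\big|W(\delta\sqrt{it})\big|^2,
\label{pulse}
\end{equation}
for any value of $|\delta|^2\tau$. Here $\delta=2v^2(w_{\up\up}+w_{\up\dn})$.

By Eq.~(\ref{main}), the pulse is a quench of $1/a$ by $\delta$. When $1/\sqrt t\gg k_s$, the evolved contact operator can itself be expanded in local operators at time zero. One-body operators do not appear, since a single atom has no contact. The leading term is therefore proportional to $\phi^\dagger\phi$, and the others are smaller by at least a factor $k_s\sqrt t$.

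The coefficient is fixed by two atoms at zero energy with $1/a=0$. We normalize their amplitude to $A=1$ for $t<0$. For $t>0$ the pair propagator gives the equation of motion $\sqrt{-i\partial_t}\,A=\delta A$, with a retarded square root. Its Laplace transform is $\sqrt{-is}\,(\tilde A-1/s)=\delta\tilde A$, so
\begin{equation}
\tilde A=\frac1{\sqrt s\,(\sqrt s-\delta\sqrt i)},\qquad A(t)=W(\delta\sqrt{it}).
\label{A}
\end{equation}
Thus $\I(t)=\I|A(t)|^2$, and Eq.~(\ref{rate}) gives Eq.~(\ref{pulse}).

For a weak pulse,
\begin{equation}
\N=2\pi v^2\tau S(q,\omega)\left[1+\sqrt{\frac{32\tau}{9\pi}}\,({\rm Re}\,\delta-{\rm Im}\,\delta)+\cdots\right],
\end{equation}
where $S=2(S_{\up\up}+S_{\up\dn})$. The bracket gives the leading error in a contact extracted from such a pulse by linear response.

For a strong pulse, $|W|^2\to1/(\pi|\delta|^2t)$ and
\begin{equation}
\N\simeq\frac{\I\,{\rm Im}\,\delta}{2\pi^2|\delta|^2}\ln(|\delta|^2\tau).
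\end{equation}
At fixed duration the signal therefore passes through a maximum and then decreases with intensity. This is a quantum Zeno effect: the probe depletes the close pairs on which it acts.

\subsection{On the molecular resonance}

At $\omega=\omega_R/2$, Eqs.~(\ref{linear}) and (\ref{w}) diverge. The signal of a short pulse is nevertheless finite. Define
\begin{equation}
g=\frac{2\pi v}q,\qquad Y=g\sqrt{i\tau}.
\end{equation}
For $q^{-2}\ll\tau\ll(qk_s)^{-1}$ and any fixed $g^2\tau$,
\begin{equation}
\N=\frac{\I}{2\pi g}\,{\rm Re}\left[\Big(\frac12-Y^2\Big)\erf Y-\frac{Ye^{-Y^2}}{\sqrt\pi}\right].
\label{mol}
\end{equation}

The condition on $\tau$ makes the Doppler phases small. The whole pulse is then a short-distance process, and the OPE applies to the momentum it transfers. A single atom is off resonance and follows the smooth edges adiabatically, so the one-body terms are negligible. The leading term is again $\I$ times the result for two atoms at zero energy with $1/a=0$.

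At this frequency $\beta_n^2=n(n-1)q^2/4-E$. The sectors $n=0$ and $n=1$ are both at threshold, and all others are closed. Now $v\propto q$, so a vertex with $l'$ probe insertions scales as $q^{5-\Delta-l'}$. Two vertices survive.

The first is the light shift. It equals $-16v^2/(3q^2)$ both for an atom at rest and for an atom with momentum $q/2$, so it gives only a common phase. The second couples the two pair fields. Its value is $\Lambda_{10}=2vJ_p(0,0)=g$. The two amplitudes therefore obey
\begin{equation}
\sqrt{-i\partial_t}\,A_0=-gA_1,\qquad\sqrt{-i\partial_t}\,A_1=-gA_0.
\end{equation}

The combinations $A_0\pm A_1$ decouple, with inverse scattering lengths $\mp g$. Both equal $1$ before the pulse. With $y=g\sqrt{it}$, Eq.~(\ref{A}) gives
\begin{equation}
A_0=e^{y^2},\qquad A_1=-e^{y^2}\erf y.
\end{equation}
The sector $n=0$ thus has $|A_0|=1$ and the instantaneous inverse scattering length $-gA_1/A_0=g\erf y$. By Eq.~(\ref{loss}), pairs pass into the sector $n=1$ at the rate
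\begin{equation}
\frac{d\N}{dt}=\frac{\I g}{2\pi}\,{\rm Im}\erf(g\sqrt{it}).
\end{equation}
Integrating with $\int_0^Y2y\erf y\,dy=(Y^2-\frac12)\erf Y+Ye^{-Y^2}/\sqrt\pi$ gives Eq.~(\ref{mol}).

For $g^2\tau\ll1$ we obtain $\N=\sqrt2\,\I g^2\tau^{3/2}/(3\pi^{3/2})$. The same value follows from convolving the inverse-square-root edge of Eq.~(\ref{linear}) with the spectrum of the pulse. For $g^2\tau\gg1$,
\begin{equation}
\N\simeq\frac{\I}{4\pi g}\left[1-\frac{2\cos(g^2\tau+\pi/4)}{\sqrt{\pi g^2\tau}}\right].
\end{equation}
The oscillation frequency $g^2$ is the binding energy of the dimer that the probe creates in the combination $A_0-A_1$. It is proportional to the intensity, whereas an ordinary Rabi frequency is proportional to the amplitude. The oscillations decay algebraically, and the signal saturates at $\I q/(8\pi^2v)$.

\section{Conclusions}

We have extended the large-momentum Tan relations for the density response to all orders in the probe intensity. The results and their ranges of validity are as follows.

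(1) Away from resonance the probe is equivalent to the complex shift of $1/a$ in Eqs.~(\ref{main}) and (\ref{w}). This holds in both the normal and superfluid phases. The light shift exceeds the Fermi energy in this regime, so an experiment needs beams of uniform intensity across the cloud.

(2) The nonlinear static susceptibilities measure derivatives of the contact, through Eq.~(\ref{Fj}). Their first correction is given by Eq.~(\ref{NLO}). It is substantial at the momenta of a few $k_F$ used in the experiments cited above.

(3) The signal of a short pulse is the equilibrium contact times the explicit functions in Eqs.~(\ref{pulse}) and (\ref{mol}). These relations allow the contact to be measured outside the linear regime. We have not treated the atomic resonance, or pulses on the molecular resonance that are long enough to resolve its Doppler width.

The many-body steps have the same standing as the OPE behind the linear relations. They hold order by order in the diagrammatic expansion, and we do not claim a mathematical proof that this expansion converges. Equation (\ref{main}) also allows any theory of the undriven gas, including the random-phase approximation and the virial expansion, to be applied to a strongly driven one.

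\end{document}
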